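\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{BDet}{Borel determinacy}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cant}{2^{\omega}}
\newcommand{\Str}{2^{<\omega}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\VL}{\mathsf{V{=}L}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\ltT}{<_{\mathrm{T}}}
\newcommand{\nleT}{\nleq_{\mathrm{T}}}
\newcommand{\rest}{\mathord{\upharpoonright}}
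\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\NCR}{NCR}
\DeclareMathOperator{\Th}{Th}

\title[Continuous Randomness without Forcing or Fine Structure]
{Randomness for Continuous Measures without Forcing or Fine Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reimann and Slaman proved that, for each $n$, only countably many reals fail to
be $n$-random for every continuous probability measure, and that no fixed finite
number of iterates of the power set of $\omega$ suffices to prove this for all
$n$. We give short proofs of both theorems. The first follows from the
determinacy of a single Borel game, a perfect set game in which the second
player also writes down an oracle. The second follows from Fubini's theorem,
applied to an asymmetric arithmetic relation between theories of models of
$\VL$. Neither proof uses forcing or fine structure.
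\end{abstract}

\maketitle

%===========================================================
\section{Introduction}

This paper concerns the question of which infinite binary sequences (reals) can
be made random by a suitable choice of probability measure. Randomness is meant
in the sense of Martin-L\"of: a real is $n$-random for $\mu$ if it avoids every
effective $\mu$-nullset enumerated from the $(n-1)$st Turing jump of a
representation of $\mu$. A point mass will make any real random, so the measure
is required to be continuous, that is, to have no atoms. We write $\NCR_n$ for
the set of reals that are $n$-random for no continuous measure.

Reimann and Slaman showed in~\cite{RS15} that $\NCR_1$ consists of
hyperarithmetic reals. In~\cite{RS22} they proved two theorems about arbitrary
$n$. Our purpose is to give simpler proofs of both.

\begin{mthm}[Reimann and Slaman]\label{thm:one}
For each $n\geq 1$, the set $\NCR_n$ is countable.
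\end{mthm}

The proof in~\cite{RS22} has several stages. Theorems of Demuth and Kurtz are
used to move randomness along Turing reductions. Borel determinacy then provides
a cone of continuously random reals, and the base of the cone is located in a
countable level of $L$. Finally, Kumabe--Slaman forcing over that level puts any
real outside it into a relativized cone. Anderson~\cite{Anderson} follows the
same route for genericity on perfect trees, and we know of no other proof.

We also use Borel determinacy, but none of the other stages. We apply it to
Davis's perfect set game~\cite{Davis}, with one change: the second player writes
down an oracle as the game proceeds, and wins if the oracle computes a continuous
measure for which the outcome is random. She can defeat any strategy of her
opponent by writing down that strategy. So she has a winning strategy, and
Davis's argument shows that it computes every member of $\NCR_n$.

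\medskip
The second theorem explains why some strong principle has to remain in the
proof. Let $\ZFC^-_n$ be $\ZFC$ without the Power Set Axiom, together with the
assertion that the $n$th iterate $\mathcal{P}^n(\omega)$ of the power set of
$\omega$ exists.

\begin{mthm}[Reimann and Slaman]\label{thm:two}
There is a computable function $G$ such that for no $n\in\omega$ does $\ZFC^-_n$
prove that $\NCR_{G(n)}$ is countable.
\end{mthm}

We obtain the explicit function $G(n)=3n+12$. As in~\cite{RS22}, we take the
least level of $L$ that satisfies $\ZFC^-_n$ and find non-random codes for
smaller levels cofinally in its Turing degrees. In~\cite{RS22} these are
Jensen's master codes, and their non-randomness is proved by a fine structural
analysis of the levels of $L$ that have copies arithmetic in a given measure. We
replace this analysis by one observation. If $\prec$ is an asymmetric arithmetic
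relation and $X\prec Z$ for all but countably many $Z$, then by Fubini's theorem
$X$ lies in an arithmetic nullset for every continuous measure. First order
theories can then serve as the codes. We do not need, and do not reprove, the
result of~\cite{RS22} on master codes.

\medskip
Several of the ideas are borrowed. Playing a code for the opponent's strategy
comes from Martin's proof of the cone theorem~\cite{Martin68}; Lutz~\cite{Lutz}
uses an auxiliary oracle in this way in a game related to the Posner--Robinson
theorem. Adding a witness to the perfect set game is familiar from
unfolding~\cite[Section~21]{Kechris}, where it is the first player who supplies
it. The Fubini argument is modeled on Sierpi\'nski's argument about
well-orderings of the continuum~\cite{Sierpinski}. Comparing models of $\VL$
arithmetically, so as to expose an ill-founded one, is the method of
Friedman~\cite{Friedman}, and our Lemma~\ref{lem:standard} is a reduced form of
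the comparison along cardinals in~\cite{RS22}. What we add is the winning
condition of the game, the criterion in Lemma~\ref{lem:fubini}, and the relation
to which it is applied.

\medskip
Section~\ref{sec:random} contains the definitions and the measure theory.
Theorem~\ref{thm:one} is proved in Section~\ref{sec:countable}, which depends
only on Subsection~\ref{sub:tests}. Theorem~\ref{thm:two} is proved in
Section~\ref{sec:meta}. We assume basic computability theory and, in the last
section, textbook facts about $L$ and admissible sets~\cite{Barwise,Devlin}. No
result of~\cite{RS22} is used.

%===========================================================
\section{Measures and Randomness}\label{sec:random}

In this section we fix the definitions and prove a criterion for membership in
$\NCR_n$. A \emph{measure} is a Borel probability measure on $\Cant$, and
$\lambda$ is Lebesgue measure. For $\sigma\in\Str$, $[\sigma]$ is the set of
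reals that extend $\sigma$.

\subsection{Representations and tests}\label{sub:tests}

Measures are represented by reals that code rapidly converging sequences of
rational approximations, as in~\cite{DayMiller,RS22}. We write $\mu_R$ for the
measure represented by $R\in\Cant$. Only two features of the coding matter.
\begin{enumerate}[(R1)]
\item $R$ computes $\mu_R[\sigma]$ to any given precision, uniformly in $R$ and
$\sigma$.
\item If $\sigma\mapsto\mu[\sigma]$ is rational valued and recursive in $Z$, then
$Z$ computes a representation of $\mu$.
\end{enumerate}

\begin{defn}
Let $n\geq1$. An \emph{$(R,n)$-test} is a sequence $(W_j)_{j\in\omega}$ of
subsets of $\Str$, uniformly r.e.\ in $R^{(n-1)}$, with
$\sum_{\sigma\in W_j}\mu_R[\sigma]\leq 2^{-j}$ for all $j$. A real $X$
\emph{passes} the test if some $W_j$ contains no initial segment of $X$. It is
\emph{$(R,n)$-random} if it passes every $(R,n)$-test, and \emph{$n$-random for
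$\mu$} if it is $(R,n)$-random for some representation $R$ of $\mu$.
\end{defn}

Each of the countably many $(R,n)$-tests is failed only on a $\mu_R$-nullset, so
$\mu_R$-almost every real is $(R,n)$-random. An effectively open set can be
enumerated as a disjoint union of cylinders. Hence a test may also be given as a
uniformly $\Sigma^0_1(R^{(n-1)})$ sequence of open sets, the $j$th of which has
measure at most $2^{-j}$.

\begin{lem}\label{lem:arith}
The relation ``$\mu_R$ is continuous and $X$ is $(R,n)$-random'' is
$\Pi^0_{n+2}$.
\end{lem}

\begin{proof}
By compactness, $\mu_R$ is continuous if and only if for every $j$ there is an
$l$ such that $\mu_R[\sigma]<2^{-j}$ for all $\sigma$ of length $l$. This is
$\Pi^0_2$ by (R1). Randomness says that for every index $e$, if the $e$th
sequence r.e.\ in $R^{(n-1)}$ obeys the measure bounds (a $\Pi^0_n$ condition),
then $X$ passes it (a $\Sigma^0_{n+1}$ condition).
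\end{proof}

\subsection{Arithmetic nullsets}

For Lebesgue measure the next lemma is in Kurtz~\cite{Kurtz} and
Kautz~\cite{Kautz}. We include a proof for arbitrary measures. For
$A\subseteq\Cant\times\Cant$, let $A^Y=\{Z:(Y,Z)\in A\}$.

\begin{lem}\label{lem:null}
Let $k\geq1$ and $\mu=\mu_R$.
\begin{enumerate}[(a)]
\item If $A\subseteq\Cant\times\Cant$ is $\Sigma^0_k$, then the relation
$\mu(A^Y)>q$, between reals $Y$ and rationals $q$, is $\Sigma^0_k(R)$, uniformly
in an index for $A$.
\item A $\Pi^0_k(R)$ set of $\mu$-measure zero contains no $(R,k+1)$-random real.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $k=1$, $\mu(A^Y)>q$ holds if and only if some finite union of the
cylinders that $Y$ enumerates into $A^Y$ has measure greater than $q$. If $A$ is
$\Sigma^0_{k+1}$, write it as an increasing union of uniformly $\Pi^0_k$ sets
$A_i$. Then $\mu(A^Y)>q$ if and only if there are $i$ and a rational $r>q$ such
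that $\mu(\Cant\setminus A_i^Y)>1-r$ fails. By induction this is
$\Sigma^0_{k+1}(R)$.

(b) We show by induction on $k\geq0$ that, given $j$ and an index for a
$\Sigma^0_k(R)$ or $\Pi^0_k(R)$ set $A\subseteq\Cant$, the oracle $R^{(k)}$ can
find a clopen set $C$ and an index for a $\Sigma^0_1(R^{(k)})$ set $U$ such that
\[
  A\mathbin{\triangle}C\subseteq U\quad\text{and}\quad\mu(U)\leq2^{-j}.
\]
The sets of level $0$ are the clopen sets, and for these we take $C=A$ and
$U=\emptyset$. To pass to the complement of $A$, complement $C$. Now let
$A=\bigcup_iA_i$ with the $A_i$ uniformly $\Pi^0_k(R)$. Find $C_i,U_i$ for $A_i$
with $\mu(U_i)\leq2^{-j-i-2}$, and let $V=\bigcup_iC_i$. For large $m$, the set
$C=\bigcup_{i\leq m}C_i$ satisfies $\mu(V\setminus C)\leq2^{-j-1}$. This is a
$\Pi^0_1(R^{(k)})$ property of $m$, so $R^{(k+1)}$ can find such an $m$. Then $C$
and $U=(V\setminus C)\cup\bigcup_iU_i$ are as required.

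We always have $A\subseteq C\cup U\subseteq A\cup U$. So if $\mu(A)=0$, the sets
$C\cup U$, for $j\in\omega$, form an $(R,k+1)$-test that every member of $A$
fails.
\end{proof}

\subsection{An obstruction to randomness}

A relation $\prec$ is \emph{asymmetric} if $Y\prec Z$ and $Z\prec Y$ never hold
together. It need not be transitive.

\begin{lem}\label{lem:fubini}
Let $\prec$ be an asymmetric $\Sigma^0_k$ relation on $\Cant$, where $k\geq1$. If
$X\prec Z$ for all but countably many $Z$, then $X\in\NCR_{k+2}$.
\end{lem}

\begin{proof}
Let $R$ represent a continuous measure $\mu$, and put
\[
  Q=\bigl\{Y:\mu\{Z:Y\prec Z\}=1\bigr\}.
\]
Countable sets are $\mu$-null, so $X\in Q$. By Lemma~\ref{lem:null}(a), $Q$ is
$\Pi^0_{k+1}(R)$. By Fubini's theorem, $(\mu\times\mu)$-almost every
$(Y,Z)\in Q\times Q$ satisfies $Y\prec Z$. By symmetry, almost every such pair
also satisfies $Z\prec Y$. No pair satisfies both, so $\mu(Q)=0$. By
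Lemma~\ref{lem:null}(b), $X$ is not $(R,k+2)$-random.
\end{proof}

%===========================================================
\section{The Countability Theorem}\label{sec:countable}

We recall the statement to be proved.

\begin{thmone}
For each $n\geq1$, the set $\NCR_n$ is countable.
\end{thmone}

The proof consists of the definition of a game and one lemma about each player.
The only substantial result we quote is Martin's.

\begin{BDet}[\cite{Martin75}]
In a two-player game of perfect information and length $\omega$, with countably
many possible moves and a Borel winning condition, one of the players has a
winning strategy.
\end{BDet}

\subsection{A perfect set game with an oracle}

\begin{defn}
In round $i\in\omega$ of the game $\GG_n$, Player~I plays a string
$\sigma_i\in\Str$, possibly empty, and Player~II answers with a pair of bits
$(b_i,z_i)$. The \emph{outcome} and the \emph{oracle} of the play are the reals
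\[
  X=\sigma_0\,b_0\,\sigma_1\,b_1\,\sigma_2\,b_2\cdots
  \qquad\text{and}\qquad Z=z_0\,z_1\,z_2\cdots.
\]
Player~II wins if there is an $R\leT Z$ such that $\mu_R$ is continuous and $X$
is $(R,n)$-random.
\end{defn}

The quantifier over $R$ is a quantifier over indices of Turing reductions. By
Lemma~\ref{lem:arith}, the winning condition is therefore $\Sigma^0_{n+3}$, and
$\GG_n$ is determined. We identify strategies with the reals that code them.

\begin{lem}\label{lem:I}
Player~I has no winning strategy in $\GG_n$.
\end{lem}

\begin{proof}
Let $Z$ be a strategy for Player~I. For $B\in\Cant$, let $f(B)$ be the outcome of
the play in which Player~I follows $Z$ and Player~II plays $(B(i),Z(i))$ in round
$i$. The oracle of this play is $Z$.

The map $f$ is injective: if two reals first differ at $i$, then the two plays
agree up to and including $\sigma_i$, and their outcomes differ in the next bit.
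Each round adds at least one bit to the outcome, so $f(B)\rest l$ is a
$Z$-recursive function of $B\rest l$.

Define a measure by $\mu(A)=\lambda(f^{-1}(A))$. It is continuous because $f$ is
injective. If $|\sigma|=l$, then $\mu[\sigma]$ is $2^{-l}$ times the number of
strings $B\rest l$ for which $f(B)\rest l=\sigma$. So by (R2), $\mu$ has a
representation $R\leT Z$. The range of $f$ is a compact set of $\mu$-measure one,
and hence contains an $(R,n)$-random real $f(B)$. Player~II wins the
corresponding play.
\end{proof}

The next lemma is Davis's argument~\cite{Davis}. It does not involve the oracle
or the winning condition.

\begin{lem}\label{lem:II}
If $S$ is a strategy for Player~II and $X\nleT S$, then $X$ is the outcome of a
play in which Player~II follows $S$.
\end{lem}

\begin{proof}
Call a finite sequence $p$ of rounds \emph{good} if Player~II has followed $S$ in
$p$ and the part $x_p$ of the outcome produced by $p$ is an initial segment of
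$X$. The empty sequence is good. So it suffices to show that every good $p$ has a
good extension by one round.

Suppose that $p$ is good and has no such extension. Given $m\geq|x_p|$, let
$\sigma$ be the string with $x_p\,\sigma=X\rest m$, and let $(b,z)$ be the answer
of $S$ when Player~I plays $\sigma$ after $p$. This extension of $p$ is not good,
so $X(m)=1-b$. Thus, starting from $x_p$, we can use $S$ to compute $X$ one bit
at a time. This contradicts $X\nleT S$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:one}}

By Borel determinacy and Lemma~\ref{lem:I}, Player~II has a winning strategy $S$
in $\GG_n$. If $X\nleT S$, then by Lemma~\ref{lem:II}, $X$ is the outcome of a
play won by Player~II, and so $X$ is $n$-random for a continuous measure. Hence
\[
  \NCR_n\subseteq\{X:X\leT S\},
\]
and this set is countable. \qed

\begin{remark}
The proof in~\cite{RS22} also bounds $\NCR_n$ in the constructible hierarchy, and
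so does this one. Determinacy of $\Sigma^0_k$ games is provable in $\ZFC^-_k$
(see~\cite{Hachtman} for sharp bounds), so the argument above goes through in
$\ZFC^-_{n+3}$. Being a winning strategy for $\GG_n$ is a $\Pi^1_1$ property, and
is absolute for transitive models of this theory. Thus every such model, in
particular the least one of the form $L_\beta$, contains all members of $\NCR_n$.
\end{remark}

%===========================================================
\section{The Metamathematics of the Countability Theorem}\label{sec:meta}

We prove Theorem~\ref{thm:two} in the following form.

\begin{thmtwo}
For each $n\in\omega$, $\ZFC^-_n$ does not prove that $\NCR_{3n+12}$ is
countable.
\end{thmtwo}

We take $\ZFC^-_n$ to include Collection and the well-ordering principle; weaker
axiomatizations are then covered too. Fix $n$, and let $\beta_n$ be the least
ordinal such that $L_{\beta_n}\models\ZFC^-_n$.

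The non-random reals will be the theories $\Th(L_\alpha)$ of the admissible
levels below $\beta_n$. Subsection~\ref{sub:models} collects standard facts.
In~\ref{sub:standard} we show that such a theory can find, with a bounded number
of jumps, the well-founded ordinals of any model whose well-founded part is no
taller than its own. In~\ref{sub:notrandom} this yields a relation to which
Lemma~\ref{lem:fubini} applies. In~\ref{sub:finish} we check that $L_{\beta_n}$
cannot enumerate these theories.

\subsection{Models and their theories}\label{sub:models}

$\KP$ is Kripke--Platek set theory with Infinity, and $\alpha$ is
\emph{admissible} if $L_\alpha\models\KP$. A structure is \emph{pointwise
definable} if each of its elements is definable without parameters. Identifying
sets of sentences with reals, let $\TT$ be the set of complete theories of
pointwise definable models of $\KP+\VL$.

By the Tarski--Vaught test, $Z\in\TT$ if and only if $Z$ is a complete consistent
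extension of $\KP+\VL$ and, for each sentence $\exists v\,\varphi$ in $Z$, some
sentence $\exists!v\,\psi\wedge\forall v(\psi\to\varphi)$ is in $Z$. So $\TT$ is
$\Pi^0_2$. For $Z\in\TT$, let $M_Z$ be the pointwise definable model of $Z$, with
each element named by the least G\"odel number of a formula defining it. A
statement about elements of $M_Z$ becomes a sentence when their definitions are
substituted for them. Hence the domain and the full elementary diagram of $M_Z$
are uniformly recursive in $Z$.

If $\alpha$ is admissible, then $L_\alpha$ has a well-ordering definable without
parameters, so its definable elements form an elementary substructure. By
condensation,
\begin{equation}\label{eq:hull}
  \Th(L_\alpha)\in\TT\quad\text{and}\quad
  M_{\Th(L_\alpha)}\cong L_{\bar\alpha}\ \text{ for some }\bar\alpha\leq\alpha.
\end{equation}

Let $M$ be any model of $\KP+\VL$. An ordinal of $M$ is \emph{standard} if its
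predecessors are well-ordered. The standard ordinals form an initial segment,
whose order type we denote by $o(M)$. There is no least nonstandard ordinal. The
following combines Ville's lemma, that the well-founded part of an $\omega$-model
of $\KP$ is admissible, with the absoluteness of the constructible hierarchy;
see~\cite[Sections~II.5 and~II.8]{Barwise}.

\begin{prop}\label{prop:ville}
Let $M\models\KP+\VL$ and $\gamma=o(M)$. Then $\gamma$ is admissible or equal to
$\omega$. There is an isomorphism $x\mapsto x^M$ from $L_\gamma$ onto the union
of the levels $(L_a)^M$ with $a$ standard.
\end{prop}

This union is transitive in $M$, so $x\mapsto x^M$ preserves bounded formulas,
and the standard ordinals are the $\xi^M$ with $\xi<\gamma$. If all ordinals of
$M$ are standard, then $M\cong L_\gamma$. By bounding the quantifiers of a
sentence to the image of $L_\xi$ in $M_Z$, we also see that
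\begin{equation}\label{eq:below}
  \Th(L_\xi)\leT Z\quad\text{whenever } Z\in\TT\text{ and }0<\xi<o(M_Z).
\end{equation}

The minimality of $\beta_n$ bounds the number of cardinals in smaller levels.
This is a well-known consequence of G\"odel's proof of the GCH in $L$.

\begin{prop}\label{prop:cardinals}
If $\gamma<\beta_n$ is admissible, then $L_\gamma$ has at most $n$ uncountable
cardinals.
\end{prop}

\begin{proof}
Otherwise let $\omega=\kappa_0<\dots<\kappa_{n+1}=\kappa$ be the first $n+2$
infinite cardinals of $L_\gamma$. We show that $L_\kappa\models\ZFC^-_n$, which
is impossible since $\kappa<\beta_n$.

Skolem hulls in smaller levels, and their transitive collapses, can be formed
inside the admissible set $L_\gamma$. Suppose that $\omega\leq\xi<\gamma$ and
that $x\in L_\gamma$ is a subset of $L_\xi$. Collapsing the hull of
$L_\xi\cup\{x\}$ in a large enough limit level below $\gamma$ shows that
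$x\in L_\eta$ for some $\eta$ of the same $L_\gamma$-cardinality as $\xi$. Thus,
for $i\leq n$ and $\xi<\kappa_{i+1}$, every subset of $L_\xi$ in $L_\gamma$
belongs to $L_{\kappa_{i+1}}$.

All sets definable over $L_\kappa$ belong to $L_\gamma$, so the case $i=n$ gives
Separation in $L_\kappa$. It also follows, by induction on $i\leq n$, that
$\mathcal{P}^i(\omega)$ exists in $L_\gamma$ and is a subset of $L_{\kappa_i}$,
hence an element of $L_\kappa$. The successor cardinal $\kappa$ is regular in
$L_\gamma$, by the usual proof with $<_L$-least surjections, and this gives
Collection in $L_\kappa$. Restrictions of $<_L$ provide the well-orderings, and
the remaining axioms hold in every limit level above $\omega$.
\end{proof}

\subsection{Recognizing standard ordinals}\label{sub:standard}

\begin{lem}\label{lem:standard}
Let $X,Z\in\TT$. Suppose that $M_X\cong L_\alpha$ and
$o(M_Z)\leq\alpha<\beta_n$. Then the set of standard ordinals of $M_Z$ is
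recursive in $(X\oplus Z)^{(3n+6)}$.
\end{lem}

\begin{proof}
Write $N=M_X$, $M=M_Z$, $\gamma=o(M)$ and $A=X\oplus Z$. Since
$\gamma\leq\alpha$, each $x\in L_\gamma$ has an image $x^N$ in $N$ as well as an
image $x^M$ in $M$.

Let $H_i$ be the set of pairs $(a,b)$ such that $a$ is an ordinal of $N$, $b$ is
an ordinal of $M$, and some partial $A^{(3i)}$-recursive function maps the
predecessors of $a$ isomorphically onto the predecessors of $b$. For a given
index of the function, this condition is $\Pi^0_2(A^{(3i)})$. So $H_i$ and its
range are $\Sigma^0_3(A^{(3i)})$, and hence recursive in $A^{(3i+3)}$. Clearly
$H_i\subseteq H_{i+1}$. Since $N$ is well-founded, every pair in $H_i$ has the
form $(\xi^N,\xi^M)$ with $\xi<\gamma$.

Let $\kappa_0=\omega$. For $i\geq1$, let $\kappa_i$ be the $i$th uncountable
cardinal of $L_\gamma$ if there is one, and $\gamma$ otherwise. By
Propositions~\ref{prop:ville} and~\ref{prop:cardinals}, $\kappa_{n+1}=\gamma$. We
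claim that
\[
  (\xi^N,\xi^M)\in H_i\quad\text{for all }\xi<\kappa_i.
\]
For $i=0$ the required isomorphisms are finite. Assume the claim for $i$, and let
$\kappa_i\leq\xi<\kappa_{i+1}$. Fix a surjection $g\colon\kappa_i\to\xi$ in
$L_\gamma$. The following procedure is recursive in $A^{(3i+3)}$, with the two
numbers $g^N$ and $g^M$ as parameters. Given a predecessor $c$ of $\xi^N$, search
for $(a,b)\in H_i$ and $d$ such that
\[
  N\models \langle a,c\rangle\in g^N\quad\text{and}\quad
  M\models \langle b,d\rangle\in g^M,
\]
and output $d$. The search succeeds by the induction hypothesis. The pair it
finds is $(\eta^N,\eta^M)$ for some $\eta<\kappa_i$, so $c=g(\eta)^N$ and
$d=g(\eta)^M$. Thus the procedure sends $\zeta^N$ to $\zeta^M$ for every
$\zeta<\xi$, and $(\xi^N,\xi^M)\in H_{i+1}$. This proves the claim.

The standard ordinals of $M$ therefore form the range of $H_{n+1}$, which is
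recursive in $A^{(3n+6)}$.
\end{proof}

\subsection{Theories of admissible levels are not random}\label{sub:notrandom}

\begin{thm}\label{thm:theories}
If $\alpha<\beta_n$ is admissible, then $\Th(L_\alpha)\in\NCR_{3n+12}$.
\end{thm}

\begin{proof}
For reals $Y$ and $Z$, say that $Y$ \emph{survives} $Z$ if $Y\in\TT$ and
$(Y\oplus Z)^{(3n+6)}$ computes no infinite descending sequence of ordinals of
$M_Y$. This is uniformly $\Pi^0_3$ in $(Y\oplus Z)^{(3n+6)}$, so it is a
$\Pi^0_{3n+9}$ relation. Define
\[
  Y\prec Z\quad:\Longleftrightarrow\quad
  Y\text{ survives }Z\ \wedge\ (Z\text{ survives }Y\to Y\ltT Z).
\]
This relation is $\Sigma^0_{3n+10}$. It is asymmetric, because $Y\prec Z$ and
$Z\prec Y$ together imply $Y\ltT Z\ltT Y$.

Let $X=\Th(L_\alpha)$. By~\eqref{eq:hull} we may assume, after decreasing
$\alpha$, that $M_X\cong L_\alpha$. By Lemma~\ref{lem:fubini}, it suffices to
show that $X\prec Z$ for every $Z\nleT X$. Fix such a $Z$. Since $M_X$ is
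well-founded, $X$ survives $Z$. Assume that $Z$ survives $X$, so that in
particular $Z\in\TT$, and let $\gamma=o(M_Z)$. We have to show that $X\leT Z$.

Suppose that $\gamma\leq\alpha$. By Lemma~\ref{lem:standard}, the set of
nonstandard ordinals of $M_Z$ is recursive in $(Z\oplus X)^{(3n+6)}$. It has no
least element, so if it were nonempty, this oracle could find an infinite
descending sequence in it by repeated search. As $Z$ survives $X$, the set is
empty. Hence $M_Z\cong L_\gamma$ and $Z=\Th(L_\gamma)$. If $\gamma=\alpha$ then
$Z=X$, and if $\gamma<\alpha$ then $Z\leT X$ by~\eqref{eq:below}. Both contradict
the choice of $Z$.

So $\alpha<\gamma$, and~\eqref{eq:below} gives $X\leT Z$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:two}}\label{sub:finish}

We show that $L_{\beta_n}$ does not satisfy ``$\NCR_{3n+12}$ is countable''. Let
$E\in L_{\beta_n}$ be a real, regarded as the sequence of its columns. We need a
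real $X\in L_{\beta_n}$ that is not a column of $E$ and that belongs to
$\NCR_{3n+12}$ in the sense of $L_{\beta_n}$.

By~\eqref{eq:hull} and the minimality of $\beta_n$, the structure $L_{\beta_n}$
is pointwise definable. The jump $E'$ is one of its elements, so there is a
formula $\varphi$ without parameters such that
\[
  E'=\{i\in\omega:L_{\beta_n}\models\varphi(i)\}.
\]
By reflection in $L_{\beta_n}$, for every $m$ there is an $\alpha<\beta_n$ such
that $L_\alpha$ is a $\Sigma_m$-elementary substructure of $L_{\beta_n}$. The
axioms of $\KP$ have bounded quantifier complexity, apart from Foundation, which
holds in every transitive set. So for large $m$, $\alpha$ is admissible and
$\varphi$ defines $E'$ over $L_\alpha$.

Let $X=\Th(L_\alpha)$. Then $X\in L_{\beta_n}$ and $E'\leT X$, so $X$ is not a
column of $E$. By Theorem~\ref{thm:theories}, $X\in\NCR_{3n+12}$. By
Lemma~\ref{lem:arith}, this says that no real $R$ stands in a certain arithmetic
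relation to $X$, and so it remains true in $L_{\beta_n}$. \qed

%===========================================================
\end{document}
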